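\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[top=1.1in, bottom=1.1in, left=1.4in, right=1.4in]{geometry}

\newcommand{\fk}{{\mathsf k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Eo}{\operatorname{E}}
\newcommand{\To}{\operatorname{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\begin{document}
\title[Syzygies and cohomology over short Gorenstein rings]
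{Tensor products of syzygies and cohomology\\ over short Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D07. Secondary 13D02, 13H10}

\begin{abstract}
Let $(R,\fm,\fk)$ be a Gorenstein local ring of embedding dimension $e>2$ in
which $\fm^3=0$. We prove that the tensor product of high enough syzygies of any
two finitely generated $R$-modules is a $\fk$-vector space. This yields a short
proof of the theorem of Menning and \c{S}ega that the series counting the
generators of $\Ext^i_R(M,N)$ and of $\Tor_i^R(M,N)$ become polynomials when
multiplied by $1-et+t^2$. The only tools are length counts and Matlis duality.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative Noetherian local ring, $\fm$ its maximal ideal and
$\fk$ its residue field. All modules in this paper are finite, that is, finitely
generated. We write $\nu(-)$ for the minimal number of generators and $l(-)$ for
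length. A pair of $R$-modules $M$, $N$ determines two generating series:
$$
\Eo^{M,N}_R(t)=\sum_{i\ge 0}\nu\left(\Ext^i_R(M,N)\right)t^i,\qquad
\To^R_{M,N}(t)=\sum_{i\ge 0}\nu\left(\Tor_i^R(M,N)\right)t^i .
$$
For $N=\fk$, each of them is the Poincar\'e series of $M$.

Over complete intersections, rationality results for series of this kind are due
to Gulliksen \cite{Gu} and to Avramov and Buchweitz \cite{AB}. Over Gorenstein
rings with $\fm^3=0$, Sj\"odin \cite{Sj} found a common denominator for all
Poincar\'e series. Menning and \c{S}ega \cite{MS} showed that the same
denominator serves for all pairs of modules. Our purpose is to give a simpler
proof of their result:

\begin{Theorem}[Menning and \c{S}ega]
Suppose that $R$ is Gorenstein, that $\fm^3=0\ne\fm^2$, and that $e=\nu(\fm)$ is
greater than $2$. For every pair of finite $R$-modules $M$, $N$, the products
$$
(1-et+t^2)\cdot \Eo^{M,N}_R(t)\qquad\text{and}\qquad
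(1-et+t^2)\cdot \To^R_{M,N}(t)
$$
belong to $\mathbb Z[t]$.
\end{Theorem}

As in \cite{MS}, we also obtain that $\fm$ annihilates $\Ext^i_R(M,N)$ and
$\Tor_i^R(M,N)$ for large $i$, so that $\nu$ may be replaced by $l$ in the
Theorem. Our argument gives in addition an explicit bound on how large $i$ must
be; see Remark \ref{bounds}.

The proof in \cite{MS}, which is the only earlier one we know, starts from
Sj\"odin's theorem and from the description of the non-Koszul modules by Avramov,
Iyengar and \c{S}ega \cite{AIS}. It treats cyclic Koszul modules first. It then
reaches all Koszul modules by an induction, in which an eigenvalue argument over
an algebraically closed residue field supplies suitable cyclic submodules.

We replace all of these steps by one statement, valid for arbitrary $M$ and $N$:
their syzygies satisfy
$$
\fm(M_p\otimes_RN_q)=0\qquad\text{for all $p,q\gg0$}.
$$
The reason is as follows. Write $(-)^*=\Hom_R(-,R)$, and let $A$ be the image of
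a homomorphism $M_p\to (N_q)^*$. Then $A$ lies in $(N_q)^*$ and $A^*$ lies in
$(M_p)^*$. Unless $\fm A=0$, one of these two submodules imposes an exponential
lower bound on the Betti numbers of the module containing it. For large $p$ and
$q$ this is impossible, because $(M_p)^*$ and $(N_q)^*$ are resolved by reading
the resolutions of $M$ and $N$ backwards. The Theorem, Sj\"odin's case $N=\fk$
included, then follows from one exact sequence.

Several of the ideas have earlier sources, although no result from those sources
is assumed. Restricting the homomorphisms into a cosyzygy by comparing Betti
numbers is an idea of \cite[Lemmas 1.2 and 2.6]{MS}, where the domain is a cyclic
Koszul module. Our growth estimate adapts to submodules the length counts of
Lescot \cite[3.3]{Le} and of Gasharov and Peeva \cite[2.2]{GP}. The condition
$\fm(M_i\otimes_RN)=0$ and the exact sequence in Section 3 are used by Huneke,
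\c{S}ega and Vraciu \cite[Sections 1 and 2]{HSV} to study the vanishing of Tor.
Finally, the statement displayed above is an analogue of Kerner's lemma \cite{Ke}
that $\Hom(\tau^nX,Y)=0$ for $n\gg0$ when $X$, $Y$ are regular modules over a
connected wild hereditary algebra with Auslander--Reiten translation $\tau$. The
device of viewing an image both as a submodule and as a quotient is borrowed from
that setting.

Section 1 collects standard facts. The statement on tensor products is
Proposition \ref{tensor}, in Section 2, and the Theorem is deduced from it in
Section 3.

\section{Preliminaries}

This section fixes the notation and records two consequences of Matlis duality.

From now on $(R,\fm,\fk)$ is Gorenstein, $\fm^3=0\ne\fm^2$, and $e=\nu(\fm)>2$.
The socle of a module $A$ is $\soc A=\{x\in A\mid \fm x=0\}$. The hypotheses give
$$
\soc R=\fm^2\cong\fk\qquad\text{and}\qquad l(\fm)=e+1 .
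$$

\begin{chunk}\textit{Duality.}
The ring $R$ is the injective hull of $\fk$. Therefore the functor
$(-)^*=\Hom_R(-,R)$ is exact, preserves lengths and annihilators, and satisfies
$A^{**}\cong A$. Adjunction gives
$(\fk\otimes_RA^*)^*\cong\Hom_R(\fk,A)\cong\soc A$, so
$l(A^*/\fm A^*)=l(\soc A)$. Subtracting this equality from $l(A^*)=l(A)$, we get
\begin{equation}
\label{socle}
l(\fm A^*)=l(A/\soc A).
\end{equation}
\end{chunk}

\begin{chunk}\textit{Syzygies and their duals.}
Let $F$ be a minimal free resolution of $M$. The Betti numbers of $M$ are
$\beta_i(M)=\rank F_i$. Its syzygies $M_i$ are given by $M_0=M$ and the exact
sequences
\begin{equation}
\label{syzygy}
0\to M_i\to F_{i-1}\to M_{i-1}\to 0\qquad\text{for $i\ge1$}.
\end{equation}
Thus $\nu(M_i)=\beta_i(M)$. We abbreviate $(M_i)^*$ to $M_i^*$.

Let $p\ge1$. Since $M_p\subseteq\fm F_{p-1}$, the ideal $\fm^2$ annihilates
$M_p$, and hence also $M_p^*$. Dualizing the first $p$ steps of $F$ produces an
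exact sequence
$$
0\to M^*\to F_0^*\to\dots\to F_{p-1}^*\to M_p^*\to 0 .
$$
Spliced with a free resolution of $M^*$, it becomes a free resolution of $M_p^*$,
not necessarily minimal, with $F_0^*$ in degree $p-1$. Consequently
\begin{equation}
\label{backwards}
\beta_{p-1}(M_p^*)\le\nu(M).
\end{equation}
\end{chunk}

\section{Tensor products of syzygies over short Gorenstein rings}

We first prove a lower bound for Betti numbers that can be checked on a
submodule. Comparing it with the upper bound \eqref{backwards} gives
Proposition \ref{tensor}.

\begin{lemma}
\label{growth}
Let $A\subseteq L$ be finite $R$-modules with $\fm^2L=0$, and set
$a=l(A/\soc A)$. If $a\ge l(\fm A)$, then $\beta_n(L)\ge(e-1)^na$ for all
$n\ge0$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all pairs $A\subseteq L$ at once. Since $\fm^2L=0$,
we have $\fm A\subseteq A\cap\fm L\subseteq\soc A$. Hence $A/\soc A$ is a
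$\fk$-vector space, and elements $x_1,\dots,x_a\in A$ lifting a basis of it are
linearly independent modulo $\fm L$. They thus extend to a minimal generating set
of $L$, which settles the case $n=0$.

Let $n\ge1$. Let $\pi\colon R^{\nu(L)}\to L$ be the surjection defined by this
generating set, so that $\Ker\pi=L_1$ and $\fm^2L_1=0$. Let $G\cong R^a$ be the
summand of $R^{\nu(L)}$ corresponding to $x_1,\dots,x_a$, and set
$$
B=\Ker\big(\fm G\xrightarrow{\ \pi\ }\fm A\big)\subseteq L_1 .
$$
Then $l(B)\ge(e+1)a-l(\fm A)\ge ea$. Both $\soc B$ and $\fm B$ are contained in
$\soc G=\fm^2G$, which has length $a$. Therefore
$$
l(B/\soc B)\ge(e-1)a\ge a\ge l(\fm B).
$$
The induction hypothesis applies to $B\subseteq L_1$ and gives
\[
\beta_n(L)=\beta_{n-1}(L_1)\ge(e-1)^{n-1}\,l(B/\soc B)\ge(e-1)^na.\qedhere
\]
\end{proof}

By \eqref{socle}, the inequality assumed in the lemma reads
$l(\fm A^*)\ge l(\fm A)$. It therefore always holds for at least one of $A$ and
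$A^*$, and this is the point of the next proof.

\begin{proposition}
\label{tensor}
Let $M$, $N$ be finite $R$-modules. If $p$, $q$ are positive integers with
\begin{equation}
\label{pq}
(e-1)^{p-1}>\nu(M)\qquad\text{and}\qquad(e-1)^{q-1}>\nu(N),
\end{equation}
then $\fm(M_p\otimes_RN_q)=0$.
\end{proposition}

\begin{proof}
The module $M_p\otimes_RN_q$ has the same annihilator as its dual, which is
isomorphic to $\Hom_R(M_p,N_q^*)$. So it is enough to prove $\fm A=0$ whenever
$A$ is the image of a homomorphism $M_p\to N_q^*$.

We have $A\subseteq N_q^*$, and dualizing the surjection $M_p\to A$ gives an
embedding $A^*\subseteq M_p^*$. Recall that $\fm^2$ annihilates $N_q^*$ and
$M_p^*$. Using \eqref{socle} for $A$ and for $A^*$, set
$$
a=l(A/\soc A)=l(\fm A^*)\qquad\text{and}\qquad b=l(A^*/\soc A^*)=l(\fm A).
$$
If $a\ge b$, apply Lemma \ref{growth} to $A\subseteq N_q^*$. If $b\ge a$, apply
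it to $A^*\subseteq M_p^*$. In view of \eqref{backwards} we get, respectively,
$$
(e-1)^{q-1}a\le\beta_{q-1}(N_q^*)\le\nu(N)\qquad\text{or}\qquad
(e-1)^{p-1}b\le\beta_{p-1}(M_p^*)\le\nu(M).
$$
In either case \eqref{pq} forces $\max\{a,b\}=0$. Hence $\fm A=0$.
\end{proof}

\begin{remark}
The hypothesis $e>2$ guarantees that \eqref{pq} holds for all large $p$ and $q$.
The example in \cite[Remark 2.9]{MS} shows that it is needed. Over
$R=\fk[x,y]/(x^2,y^2)$ the module $M=R/(x)$ is its own first syzygy, so none of
the products $M_p\otimes_RM_q\cong M$ is annihilated by $\fm$.
\end{remark}

\section{Proof of the main theorem}

We now deduce the Theorem, in the fuller form given in \cite[Theorem 3.1]{MS}.

\begin{theorem}
\label{main}
Suppose that $(R,\fm,\fk)$ is a Gorenstein local ring in which
$\fm^3=0\ne\fm^2$ and $e=\nu(\fm)>2$. Any two finite $R$-modules $M$, $N$
satisfy:
\begin{enumerate}[\quad\rm(1)]
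\item $\fm$ annihilates $\Tor_i^R(M,N)$ for all large $i$;
\item $\fm$ annihilates $\Ext^i_R(M,N)$ for all large $i$;
\item $(1-et+t^2)\cdot\To^R_{M,N}(t)$ belongs to $\mathbb Z[t]$;
\item $(1-et+t^2)\cdot\Eo_R^{M,N}(t)$ belongs to $\mathbb Z[t]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\beta_i=\beta_i(M)$. Choose positive integers $p$, $q$ satisfying
\eqref{pq}, and let $i>p$. Tensor \eqref{syzygy} with $N_q$. Since
$\Tor_1^R(M_{i-1},N_q)\cong\Tor_{i+q}^R(M,N)$, we obtain an exact sequence
$$
0\to\Tor_{i+q}^R(M,N)\to M_i\otimes_RN_q\to F_{i-1}\otimes_RN_q
\to M_{i-1}\otimes_RN_q\to0 .
$$
By Proposition \ref{tensor}, the modules $M_i\otimes_RN_q$ and
$M_{i-1}\otimes_RN_q$ are $\fk$-vector spaces. Their lengths are therefore their
minimal numbers of generators, $\beta_i\,\nu(N_q)$ and $\beta_{i-1}\,\nu(N_q)$.
The module $\Tor_{i+q}^R(M,N)$ embeds in the first of them, which proves (1).
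As $F_{i-1}\otimes_RN_q$ has length $\beta_{i-1}\,l(N_q)$, the sequence also gives
\begin{equation}
\label{formula}
\nu\left(\Tor_{i+q}^R(M,N)\right)=\nu(N_q)\,\beta_i-l(\fm N_q)\,\beta_{i-1}
\qquad\text{for all $i>p$}.
\end{equation}

Consider for a moment the case $N=R/\fm^2$. Here we may take $q=2$, because
$e-1>1=\nu(N)$. We have $N_1=\fm^2\cong\fk$ and $N_2\cong\fm$, and so
$\Tor_{i+2}^R(M,N)\cong\Tor_{i+1}^R(M,\fk)$. Formula \eqref{formula} becomes
\begin{equation}
\label{recurrence}
\beta_{i+1}=e\beta_i-\beta_{i-1}\qquad\text{for all $i>p$}.
\end{equation}

Return to an arbitrary $N$, and set $c_j=\nu(\Tor_j^R(M,N))$. By
\eqref{formula}, the sequence $(c_j)$ is eventually a linear combination, with
constant coefficients, of two shifts of $(\beta_i)$. Hence \eqref{recurrence}
yields
\begin{equation}
\label{coefficient}
c_j-ec_{j-1}+c_{j-2}=0\qquad\text{for all $j>p+q+2$}.
\end{equation}
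The left side is the coefficient of $t^j$ in $(1-et+t^2)\cdot\To^R_{M,N}(t)$, so
(3) holds.

Finally, the isomorphism of complexes $\Hom_R(F,N)\cong(F\otimes_RN^*)^*$ and the
exactness of $(-)^*$ give
$$
\Ext^i_R(M,N)\cong\Tor_i^R(M,N^*)^*\qquad\text{for all $i$}.
$$
By (1) for the pair $M$, $N^*$, the modules $\Ext^i_R(M,N)$ and
$\Tor_i^R(M,N^*)$ are thus $\fk$-vector spaces of the same dimension for large
$i$. This proves (2). It also shows that $\Eo_R^{M,N}(t)-\To^R_{M,N^*}(t)$ lies
in $\mathbb Z[t]$, so (4) follows from (3) for the pair $M$, $N^*$.
\end{proof}

By parts (1) and (2), using $l$ in place of $\nu$ changes only finitely many
coefficients of either series. We therefore recover \cite[Corollary 3.2]{MS} as
well.

\begin{corollary}
For $R$, $M$ and $N$ as in Theorem {\rm\ref{main}}, each of the series
$$
\sum_{i\ge0}l\left(\Ext^i_R(M,N)\right)t^i\qquad\text{and}\qquad
\sum_{i\ge0}l\left(\Tor_i^R(M,N)\right)t^i
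$$
lies in $\mathbb Z[t]$ after multiplication by $1-et+t^2$.\qed
\end{corollary}

\begin{remark}
\label{bounds}
The proof is effective. Let $p$, $q$ be the least positive integers satisfying
\eqref{pq}; they grow logarithmically with $\nu(M)$ and $\nu(N)$. Then
$\fm\Tor_j^R(M,N)=0$ for all $j>p+q$, and \eqref{coefficient} shows that the
polynomial in Theorem \ref{main}(3) has degree at most $p+q+2$. The same bounds
hold for $\Ext$ when $q$ is chosen using $\nu(N^*)=l(\soc N)$ in place of
$\nu(N)$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AB}
L.~L.~Avramov and R.-O.~Buchweitz,
\emph{Support varieties and cohomology over complete intersections},
Invent. Math. \textbf{142} (2000), 285--318.

\bibitem{AIS}
L.~L.~Avramov, S.~B.~Iyengar and L.~M.~\c{S}ega,
\emph{Free resolutions over short local rings},
J. London Math. Soc. (2) \textbf{78} (2008), 459--476.

\bibitem{GP}
V.~N.~Gasharov and I.~V.~Peeva,
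\emph{Boundedness versus periodicity over commutative local rings},
Trans. Amer. Math. Soc. \textbf{320} (1990), 569--580.

\bibitem{Gu}
T.~H.~Gulliksen,
\emph{A change of ring theorem with applications to Poincar\'e series and
intersection multiplicity},
Math. Scand. \textbf{34} (1974), 167--183.

\bibitem{HSV}
C.~Huneke, L.~M.~\c{S}ega and A.~N.~Vraciu,
\emph{Vanishing of Ext and Tor over some Cohen--Macaulay local rings},
Illinois J. Math. \textbf{48} (2004), 295--317.

\bibitem{Ke}
O.~Kerner,
\emph{Tilting wild algebras},
J. London Math. Soc. (2) \textbf{39} (1989), 29--47.

\bibitem{Le}
J.~Lescot,
\emph{Asymptotic properties of Betti numbers of modules over certain rings},
J. Pure Appl. Algebra \textbf{38} (1985), 287--298.

\bibitem{MS}
M.~C.~Menning and L.~M.~\c{S}ega,
\emph{Cohomology of finite modules over short Gorenstein rings},
J. Commut. Algebra \textbf{10} (2018), 63--81.
Statement numbers refer to arXiv:1601.00930.

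\bibitem{Sj}
G.~Sj\"odin,
\emph{The Poincar\'e series of modules over a local Gorenstein ring with
$\fm^3=0$},
preprint, Matematiska Institutionen, Stockholms Universitet, 1979.

\end{thebibliography}

\end{document}
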